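# The expressive power of Strategy Logic

Claude

*Autonomous unpublished manuscript*

## Abstract

Strategy Logic (SL) quantifies over the strategies of agents in multi-agent games. It is commonly decided by translation into tree automata, monadic second-order logic (MSO) or quantified CTL. How much of MSO it can express in return has remained unclear.

We prove a Kamp-type theorem: on arbitrary concurrent games, SL has exactly the power of MSO at the choice points of the game tree, combined with first-order logic between them. On turn-based games, we deduce that every sentence is equivalent to a prenex sentence with one quantifier alternation, and that it is decidable whether an MSO property is expressible in SL. With unboundedly many simultaneous moves, the alternation hierarchy is strict, and model checking a *fixed* sentence with $k$ alternations can be $\Sigma^p_k$-complete. Unless P = NP, this refutes the published polynomial bound on the data complexity of SL.

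## 1 Introduction

The main temporal logics have exact counterparts in classical logic. LTL is first-order logic (FO) on words [Kam68, GPSS80]. CTL\* and the μ-calculus are the bisimulation-invariant parts of monadic path logic [MR99] and of MSO [JW96]. For games, ATL [AHK02] has been extended to ATL with strategy contexts (ATL$_{sc}$) [BDLM09] and to Strategy Logic [CHP10, MMV10]. To our knowledge, no such counterpart was known for SL.

Model checking SL is non-elementary [MMPV14], and satisfiability is undecidable for both logics [MMV10, TW12]. Laroussinie and Markey [LM13] recovered decidability for turn-based games and for boundedly many moves. They did so by translating into QCTL, which is as expressive as MSO [LM14]. Their translation cannot be reversed, since SL reduces to LTL on a game with a single play. For general concurrent games, the QCTL formula moreover depends on the game.

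This paper determines the relationship exactly.

1. A property of concurrent games is expressible in SL if, and only if, it is MSO-definable on the *core* of the game tree. The core retains the choice points and first-order information about the rest (Theorem 9).
2. On turn-based games, and with boundedly many moves, SL collapses to its $\exists^*\forall^*$ fragment (Theorem 12).
3. On turn-based games, SL-definability and SL-separability of MSO properties are decidable (Theorem 14).
4. On general concurrent games, the alternation hierarchy is strict, and its data complexity follows the polynomial hierarchy (Theorem 15 and Proposition 16). In [MMPV14], model checking is stated to be polynomial in the size of the model. Unless P = NP, this fails when the set of moves is part of the input.

Strategies have been used to encode sets before, in games equipped with suitable gadgets [DLM12] or forced to contain them [Psh26]. Here the game is arbitrary. Our key step (Lemma 8) shows that four strategy profiles suffice to make every choice point usable as a memory cell. The collapse then follows the route taken for QCTL in [LM24], using automata in the style of [Wal02]. The decision procedure adapts the saturation method for first-order separation [Hen88], and its inductive proof in [PZ16], from words to trees.

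## 2 Definitions

### 2.1 Strategy Logic

Fix finite sets AP of propositions and Agt $\neq\emptyset$ of agents, and let $\Sigma=2^{\rm AP}$.

**Definition 1.** A *game* consists of a countable set $Q$ of states, an initial state, a labelling $Q\to\Sigma$, a countable non-empty set $M$ of moves, and a transition table $Q\times M^{\rm Agt}\to Q$. It is *turn-based* if, at each state, the successor depends only on the move of one agent, the *owner*.

We work on the *game tree* $t$, whose nodes are the finite paths from the initial state. A *play* from a node is an infinite path starting there. A *strategy* maps nodes to moves. A *profile* $\bar x$ is a tuple of strategy variables indexed by Agt. Under an assignment of strategies to variables, $\bar x$ selects a child $v\cdot\bar x$ of each node $v$, hence a play from $v$.

**Definition 2.** The formulas of SL are
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\exists x\,\varphi\mid \mathsf X_{\bar x}\varphi\mid\varphi\,\mathsf U_{\bar x}\,\varphi .$$
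Quantifiers range over strategies. Temporal operators are evaluated along the play selected by their profile, with the assignment unchanged. Sentences are evaluated at the root.

This is the logic of [MMV10, MMPV14], with bound variables renamed apart and each temporal operator annotated with the bindings in force. For a fixed set of agents it contains ATL$_{sc}$.

A quantified profile consists of distinct fresh variables, so it can select any child at each node. We write $\mathsf{EF}\psi$ for $\exists\bar y\,\mathsf F_{\bar y}\psi$ and $\mathsf{AG}\psi$ for $\forall\bar y\,\mathsf G_{\bar y}\psi$. A prenex sentence has *$k$ alternations* if it has $k+1$ quantifier blocks.

We write $w\equiv_k w'$ if two words satisfy the same FO$[<]$ sentences of quantifier rank $k$. This equivalence has finite index, is preserved by finite and infinite concatenation, and satisfies $w^n\equiv_k w^{n+1}$ for $n\ge2^k$. By Kamp's theorem, FO and LTL are effectively equivalent on finite and on infinite words.

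### 2.2 Cores and MSO

Let $\Gamma$ be a finite set of LTL formulas that contains AP and is closed under subformulas. The *type* of a play is the set of formulas of $\Gamma$ that it satisfies. It is determined by the first label and the type of the rest of the play.

**Definition 3.** A node is *quiet* if all plays starting at its children have the same type. It is *settled* if it and all its descendants are quiet. All plays from a settled node $u$ have the same type, written ${\rm tp}(u)$.

Two siblings are *equivalent*, $u\approx u'$, if they are equal, or if both are settled and have the same type. A *choice point* is a node with two inequivalent children.

A tree is *settled* if its root is. Settled nodes are not choice points. An unsettled node that is not a choice point has exactly one child, which is unsettled. Since an infinite unary path is settled, each unsettled node $u$ is joined by a finite unary path to a first choice point $u^\downarrow$, possibly $u$ itself. Let ${\rm word}(u)\in\Sigma^+$ be the labels on this path, both ends included.

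An *entry* is the root or a child of a choice point. Each choice point $v$ equals $u^\downarrow$ for exactly one entry $u$, and we put $w_v={\rm word}(u)$.

The *$\Gamma$-core* is the tree of choice points, with $v$ labelled by $w_v$. A move vector that leads from $v$ to $u$ in $t$ leads in the core to $u^\downarrow$ if $u$ is unsettled, and to the *outcome* ${\rm tp}(u)$ otherwise.

MSO on cores quantifies over nodes, sets of nodes, and individual moves. Each move variable is attached to a previously quantified node variable. The atoms are:

- $v\in Z$ and $v=v'$;
- $L(v)$, meaning $w_v\in L$, for an FO-definable $L\subseteq\Sigma^+$;
- $v\xrightarrow{\bar m}v'$ and $v\xrightarrow{\bar m}\tau$, for a type $\tau$ and move variables $\bar m$ attached to $v$.

There is no equality between moves. On turn-based games whose labels indicate the owners, this is ordinary MSO on a labelled tree.

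**Definition 4.** A property is *core-definable* if there are a set $\Gamma$, a set $\Theta$ of types and an MSO sentence $\theta$ such that a game tree has the property exactly when:

- its root is settled, with type in $\Theta$; or
- its root is unsettled, and its $\Gamma$-core satisfies $\theta$.

## 3 From SL to MSO

### 3.1 Contracting the game tree

We turn the core into a game tree $t^\Gamma$ by replacing each outcome $\tau$ of each node with an infinite chain labelled $\tau$. The propositions of $t^\Gamma$ are the types, which hold on their chains, and the FO-definable languages $L$, which hold at the choice points $v$ with $w_v\in L$. Each entry $u$ of $t$ gives a node $\hat u$ of $t^\Gamma$, namely $u^\downarrow$ or the head of a chain. Assignments on $t$ and $t^\Gamma$ *correspond* if they agree at choice points.

Let $\varphi^\circ$ be the LTL formula obtained by erasing the quantifiers and profiles of $\varphi$.

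**Lemma 5.** *Let $\varphi^\circ\in\Gamma$. One can compute a finite partition $(L_i)$ of $\Sigma^+$ into FO-definable languages, and SL formulas $\varphi_i$, such that under corresponding assignments:*

*(a) if $u$ is settled, then $u\models\varphi$ iff $\varphi^\circ\in{\rm tp}(u)$;*

*(b) if $u$ is unsettled and ${\rm word}(u)\in L_i$, then $u\models\varphi$ in $t$ iff $u^\downarrow\models\varphi_i$ in $t^\Gamma$.*

*Hence an entry $u$ satisfies $\varphi$ iff $\hat u$ satisfies $\hat\varphi=\bigvee_i(L_i\wedge\varphi_i)\vee\bigvee_{\tau\ni\varphi^\circ}\tau$.*

*Proof.* We use induction on $\varphi$. Part (a) is immediate, since below a settled node the choice of a play never affects a type.

For (b), a proposition is decided by the first letter, and Boolean connectives are handled by refining partitions. For $\exists x\,\psi$, take the formulas $\exists x\,\psi_i$: every strategy on either tree has a corresponding one on the other. For $\mathsf X_{\bar x}\psi$, take $\mathsf X_{\bar x}\hat\psi$ on one-letter words and $\psi_i$ on $\Sigma L_i$.

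Let $\varphi=\psi\,\mathsf U_{\bar x}\,\psi'$, with a common partition $(L_i)$ for $\psi$ and $\psi'$. Given a word, let $i_0,\dots,i_n$ be the classes of its non-empty suffixes, longest first. Consider
$$\bigvee_{j\le n}\Bigl(\psi'_{i_j}\wedge\bigwedge_{l<j}\psi_{i_l}\Bigr)\qquad\text{and}\qquad\bigwedge_{l\le n}\psi_{i_l}.$$
Up to propositional equivalence, these formulas depend only on the list of first occurrences in $i_0,\dots,i_n$. These lists partition $\Sigma^+$ into finitely many FO-definable languages $K_j$. Call the two formulas for $K_j$ respectively $\alpha_j$ and $\beta_j$.

Suppose ${\rm word}(u)\in K_j$. At $u^\downarrow$, the formula $\alpha_j$ says that the until is fulfilled between $u$ and $u^\downarrow$, and $\beta_j$ says that $\psi$ holds throughout that path. Put
$$\alpha=\bigvee_j(K_j\wedge\alpha_j)\vee\bigvee_{\tau\ni\varphi^\circ}\tau,\qquad\beta=\bigvee_j(K_j\wedge\beta_j).$$
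A play from an entry $u$ is a sequence of such unary paths, unless and until it reaches a settled entry. Thus $u\models\varphi$ iff $\hat u\models\beta\,\mathsf U_{\bar x}\,\alpha$. On $K_j$ we can therefore take $\alpha_j\vee(\beta_j\wedge\mathsf X_{\bar x}(\beta\,\mathsf U_{\bar x}\,\alpha))$. ∎

The proof does not use that choice points have inequivalent children, or that the unary paths are unsettled. It therefore also applies to any *expansion* of a tree $H$ shaped like a core. An expansion replaces each node of $H$ with a unary path spelling its word, and sends each move vector with outcome $\tau$ to the root of some settled tree of type $\tau$. It satisfies a sentence $\varphi$ iff $H$, with chains attached, satisfies $\hat\varphi$.

### 3.2 Automata

A *local formula* describes a node $v$ whose children are marked by elements of a finite set $A$. Its atoms are:

- the propositions, evaluated at $v$;
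- $a(\bar x)$, meaning that the child reached by the moves $\bar x$ has mark $a$;
- $Z(\bar x)$, meaning that this child belongs to the set $Z$.

It may use Boolean connectives and quantify over moves and over sets of children. Its free move variables denote the moves played at $v$ by the assigned strategies.

An *automaton* has a finite state set $A$, a set of initial states, a priority function $\Omega$, and a local formula $\delta(a)$ for each state. An accepting run marks the nodes with states so that the root is initial, $\delta(a)$ holds at each node marked $a$, and on each branch the largest priority seen infinitely often is even.

The *list problem* of an automaton takes as input the label and finite transition table of one node, moves for the free variables, a state $a$, and a set of allowed states for each child. It asks whether some allowed marking satisfies $\delta(a)$. Since $\delta(a)$ is a fixed second-order formula, this problem lies in the polynomial hierarchy.

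We may use any ω-regular acceptance condition, by taking a product with a deterministic parity word automaton. The new component of a child's state is determined by its parent, so the new list problem reduces to the old one.

**Lemma 6.** *The following constructions are effective.*

*(a) Each quantifier-free formula has an automaton whose list problem is in ${\rm P}=\Sigma^p_0$.*

*(b) Automata are closed under $\exists x$, and this preserves having a list problem in $\Sigma_j^p$.*

*(c) Automata are closed under complement, and this takes the list problem from $\Sigma^p_j$ to $\Sigma^p_{j+1}$.*

*(d) Each SL formula has an automaton.*

*Proof.* (a) Push negations to the atoms, using the dual $\mathsf R_{\bar x}$ of $\mathsf U_{\bar x}$. A state is a pair $(S,O)$, where $S$ is a set of subformulas and $O\subseteq S$ is a set of until formulas. It is initial if $S$ contains the whole formula. The transition requires that the literals of $S$ hold, that $S$ contain both parts of its conjunctions and one part of its disjunctions, and that:

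- if $\mathsf X_{\bar x}\psi\in S$, then $\psi$ is in the first component at $v\cdot\bar x$;
- if $\psi\,\mathsf U_{\bar x}\psi'\in S$, then either $\psi'\in S$, or $\psi\in S$ and the until formula is in the second component at $v\cdot\bar x$;
- if $\psi\,\mathsf R_{\bar x}\psi'\in S$, then $\psi'\in S$, and either $\psi\in S$ or the release formula is in the first component at $v\cdot\bar x$.

A branch is accepting if no formula stays in $O$ from some point on. In an accepting run, every formula in $S$ is true, by induction on formulas. Conversely, take for $S$ the true subformulas and for $O$ the unfulfilled until formulas passed on by the parent. A transition mentions boundedly many children, so the list problem is in P.

(b) Replace $\delta(a)$ with $\exists x\,\delta(a)$.

(c) We follow the usual game argument [Tho97]. At $(v,a)$, Eve chooses a marking of the children satisfying $\delta(a)$, and loses if there is none. Adam then chooses a child. By positional determinacy [Zie98], the tree is rejected iff Adam has a positional strategy that wins from all initial positions.

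Given such a strategy, label each child $u$ of $v$ by the set $R_u$ of pairs $(a,a')$ such that Adam answers some choice at $(v,a)$ with $(u,a')$. Then:

1. for each $a$, no marking $\mu$ with $(a,\mu(u))\notin R_u$ for all children $u$ satisfies $\delta(a)$;
2. along each branch $v_0v_1\cdots$, every sequence $a_0a_1\cdots$ with $a_0$ initial and $(a_{i-1},a_i)\in R_{v_i}$ violates the parity condition.

Conversely, any labelling with these two properties lets Adam win. The second property is ω-regular. The first is a local formula, and amounts to $|A|$ negative instances of the list problem. The new list problem is solved by guessing the sets $R_u$ and checking these instances.

(d) Automata are also closed under intersection, by a product. They are closed under quantification over a proposition, by guessing its value at the current node, and under $\mathsf{EF}$, by guessing a finite path. With fresh $p,p'$, we have
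$$\mathsf X_{\bar x}\psi\equiv\exists p\,(\mathsf X_{\bar x}p\wedge\mathsf{AG}(p\to\psi)),$$
$$\psi\,\mathsf U_{\bar x}\psi'\equiv\exists p\,p'\,\bigl(p\,\mathsf U_{\bar x}p'\wedge\mathsf{AG}(p\to\psi)\wedge\mathsf{AG}(p'\to\psi')\bigr).$$
The claim follows by induction. ∎

**Proposition 7.** *Every SL sentence $\varphi$ is effectively core-definable.*

*Proof.* Choose $\Gamma\ni\varphi^\circ$ and $\Theta=\{\tau\mid\varphi^\circ\in\tau\}$, and take an automaton for $\hat\varphi$. For each $\tau$, the set of states accepting the $\tau$-chain is computable. It does not depend on $M$, because all moves in a chain have the same effect.

The MSO sentence guesses a run on the core, and checks the initial state and the parity condition. At each node, a finite disjunction assigns to each outcome a state accepting its chain. The local formula is then written with the arrow atoms, a set of children being a set of core nodes together with a set of types. ∎

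## 4 From MSO to SL

We want a pair of profiles to store one bit at each choice point, namely whether they lead to distinguishable children. Labels may not distinguish these children, so we first use other strategies to mark the subtrees below them.

Fix $\Gamma$. Let $\Gamma[\bar r]$ be obtained by putting the profile $\bar r$ on all temporal operators. For a finite set $\Delta$ of formulas, let
$${\rm Dif}_\Delta(\bar x,\bar y)=\bigvee_{\psi\in\Delta}\neg(\mathsf X_{\bar x}\psi\leftrightarrow\mathsf X_{\bar y}\psi).$$
Given four profiles $z=(\bar r,\bar s,\bar s',\bar g)$, define
$${\rm Vis}={\rm Dif}_{\Gamma[\bar r]}(\bar r,\bar s),\qquad{\rm Bit}={\rm Dif}_{\Gamma[\bar r]}(\bar r,\bar s'),$$
$$\Delta=\Gamma[\bar r]\cup\{\mathsf F_{\bar g}{\rm Vis},\ (\neg{\rm Vis})\,\mathsf U_{\bar g}\,({\rm Vis}\wedge{\rm Bit})\},\qquad D_z(\bar x,\bar y)={\rm Dif}_\Delta(\bar x,\bar y).$$

**Lemma 8.** *In every game tree:*

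*(a) $v\cdot\bar x\not\approx v\cdot\bar y$ iff $v\models\exists z\,D_z(\bar x,\bar y)$;*

*(b) there is a single value of $z$ for which every choice point satisfies $\exists\bar x\bar y\,D_z(\bar x,\bar y)$.*

*Proof.* For every $z$, Vis is false at settled nodes. Thus the formulas of $\Delta$ that hold at a settled node depend only on its type. This gives the right-to-left direction of (a). We now construct the value of $z$ for (b).

*The profile $\bar r$.* For each node that is not quiet, choose two plays of different types starting at its children, and extend them back to the root. This gives countably many distinct branches $b_0,b_1,\dots$. Each $b_i$ has a tail disjoint from all earlier branches. These tails are pairwise disjoint, so we can let $\bar r$ follow all of them.

The *$\bar r$-type* of a node is the type of its $\bar r$-play. Call a node *visible* if two of its children have different $\bar r$-types. We claim that the subtree of every unsettled node contains a visible node.

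Otherwise, some node $v$ is not quiet and has no visible node in its subtree. In that subtree, a play that eventually follows $\bar r$ has the $\bar r$-type of its first node. This follows by backward induction from a position where the play has started following $\bar r$, since siblings have equal $\bar r$-types. The two plays chosen for $v$ then have equal types, a contradiction.

*The other profiles.* At each visible node $v$, let $\bar s$ select a child whose $\bar r$-type differs from that of $v\cdot\bar r$. Then Vis holds exactly at the visible nodes.

At each unsettled node that is not visible, let $\bar g$ select a child closer to a visible descendant. Call these edges *guide edges*. Then $\mathsf F_{\bar g}{\rm Vis}$ holds exactly at the unsettled nodes.

Let $\kappa(u)$ be the parity of the number of non-guide edges between the root and $u$. Let $\bar s'$ agree with $\bar s$ where $\kappa=1$, and with $\bar r$ elsewhere. Guide edges preserve $\kappa$, so the last formula of $\Delta$ holds at an unsettled node $u$ iff $\kappa(u)=1$.

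*Verification.* Let $v$ be a choice point. If it is visible, two children differ on $\Gamma[\bar r]$. Otherwise, let $u=v\cdot\bar g$, which is unsettled, and let $u'$ be another child. Either $u'$ is settled or $\kappa(u')\neq\kappa(u)$. In both cases $u$ and $u'$ differ on $\Delta$. This proves (b).

Finally, let $u\not\approx u'$ be siblings. If both are settled, they differ on $\Gamma[\bar r]$. If $u$ is unsettled, reset $\bar s$ to $\bar r$ outside the subtree of $u$. Then $\mathsf F_{\bar g}{\rm Vis}$ holds at $u$ and fails at $u'$. This completes (a). ∎

Take two more profiles $\bar h,\bar h'$, and put
$${\rm Ch}=D_z(\bar h,\bar h'),\qquad{\rm Cal}=\mathsf{AG}\,\forall z'\bar x\bar y\,(D_{z'}(\bar x,\bar y)\to{\rm Ch}).$$
By Lemma 8, Cal holds iff Ch is true exactly at the choice points, and some value of $z,\bar h,\bar h'$ achieves this. Assuming Cal, the core can be read with quantifier-free formulas.

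- A set $Z$ of choice points is represented by $D_z(\bar x_Z,\bar y_Z)$, which we also write $Z$. Every pair of profiles represents such a set. Every such set is represented: take $\bar x_Z=\bar h$, and let $\bar y_Z$ agree with $\bar h'$ on $Z$ and with $\bar h$ elsewhere.
- ${\rm Fst}(\psi)=(\neg{\rm Ch})\,\mathsf U_{\bar r}\,({\rm Ch}\wedge\psi)$ holds at $u$ iff $u$ is unsettled and $u^\downarrow\models\psi$.
- ${\rm Out}_\tau$ states that ${\rm Fst}(\top)$ fails and that the $\bar r$-type is $\tau$. It holds exactly at the settled nodes of type $\tau$.
- ${\rm Word}_L$ holds at $u$ iff $u$ is unsettled and ${\rm word}(u)\in L$. To obtain it, take a finite-word LTL formula for $L$. Recursively replace $\mathsf X\psi$ with $\neg{\rm Ch}\wedge\mathsf X_{\bar r}\psi$, and $\psi\,\mathsf U\,\psi'$ with $(\psi\wedge\neg{\rm Ch})\,\mathsf U_{\bar r}\,\psi'$. Then add the conjunct ${\rm Fst}(\top)$.

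**Theorem 9.** *A property of concurrent games is SL-definable if, and only if, it is core-definable. Both translations are effective.*

*Proof.* One direction is Proposition 7. For the other, let $\Gamma,\Theta,\theta$ be as in Definition 4. We translate $\theta$ into a formula $\tilde\theta$ evaluated at the root.

Set variables become pairs of profiles, and inclusion becomes $\mathsf{AG}(Z\to Z')$. Node variables become singleton sets, which are definable from inclusion. A move variable attached to $v$ becomes a strategy variable, of which only the value at $v$ is used. The remaining atoms are translated by
$$v\xrightarrow{\bar m}v'\ \mapsto\ \mathsf{EF}(v\wedge\mathsf X_{\bar m}{\rm Fst}(v')),\qquad v\xrightarrow{\bar m}\tau\ \mapsto\ \mathsf{EF}(v\wedge\mathsf X_{\bar m}{\rm Out}_\tau),$$
$$L(v)\ \mapsto\ ({\rm Word}_L\wedge{\rm Fst}(v))\vee\mathsf{EF}\bigl({\rm Ch}\wedge\exists\bar y\,\mathsf X_{\bar y}({\rm Word}_L\wedge{\rm Fst}(v))\bigr).$$
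Under Cal, this translation is correct by induction. The required sentence is
$$\exists z\bar h\bar h'\Bigl({\rm Cal}\wedge\Bigl(\bigvee_{\tau\in\Theta}{\rm Out}_\tau\vee({\rm Fst}(\top)\wedge\tilde\theta)\Bigr)\Bigr).\qquad∎$$

**Corollary 10.** *On games in which every state has two successors with different labels, SL is as expressive as MSO on the whole game tree, with move quantifiers as above. In particular, it contains QCTL and the alternating-time μ-calculus on these games.*

*Proof.* Every node is a choice point, so the core is the game tree. ∎

## 5 Turn-based case

### 5.1 One alternation suffices

This subsection also covers games with at most $n$ moves, for a fixed $n$. Add to local formulas the atom $\bar x\doteq\bar y$, meaning that two move vectors lead to the same child. Call a local sentence *simple* if it consists of existential set and move quantifiers, then universal move quantifiers, then a quantifier-free formula in which $\doteq$ occurs only positively. Up to equivalence, simple sentences are closed under conjunction and disjunction.

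**Lemma 11.** *On turn-based nodes, and on nodes with at most $n$ moves, every local sentence is effectively equivalent to a simple one.*

*Proof.* At a turn-based node with a given owner, move quantifiers amount to quantifiers over children. The sentence is then an MSO sentence about a set with unary predicates. Its truth depends only on the label, the owner, and the number of children with each mark, up to a computable threshold. These data have simple descriptions:

- an agent is an owner if any two vectors with the same move for that agent are related by $\doteq$;
- at least $j$ children have mark $a$ if there are $j$ vectors reaching this mark, separated by existentially quantified sets;
- at most $j$ children have mark $a$ if, among any $j+1$ vectors reaching it, two are related by $\doteq$.

With at most $n$ moves, guess moves $x_1,\dots,x_n$. Require that each move $y$ have some $x_i$ such that replacing $y$ with $x_i$, in any one position of any vector, preserves the child. This condition is universal and positive in $\doteq$. The truth of the sentence then depends only on the label and on the marked transition table over $x_1,\dots,x_n$. There are finitely many such tables. Their equalities are described by $\doteq$, and their inequalities by existentially quantified sets. ∎

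**Theorem 12.** *For every SL sentence $\varphi$, one can compute a prenex $\exists^*\forall^*$ sentence equivalent to it on all turn-based games. For each $n$, the same holds on games with at most $n$ moves.*

*Proof.* Take $\Gamma$, $\Theta$ and the automaton of Proposition 7. The tree $t^\Gamma$ is again turn-based, or has at most $n$ moves. By Lemma 11 we may assume that all transitions are simple. We remove their set quantifiers by recording the guessed sets in the states of the children.

Our sentence existentially quantifies $z,\bar h,\bar h'$, strategies supplying the existential moves of the transitions, and the following sets of choice points:

- $Z_a$, where the run is in state $a$;
- $Z_{\tau,a}$, where outcome $\tau$ receives state $a$;
- $Z_L$, for each language $L$ read by the automaton.

It asserts Cal and the following conditions.

1. Each choice point is in exactly one $Z_a$. If one of its children satisfies ${\rm Out}_\tau$, it is in exactly one $Z_{\tau,a}$, and this $a$ accepts the $\tau$-chain.
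2. ${\rm Word}_L\leftrightarrow{\rm Fst}(Z_L)$ holds at the root and at every child of a choice point.
3. The universal part of $\delta(a)$ holds throughout $Z_a$. Here a label $L$ becomes $Z_L$, a label $\tau$ becomes false, and $\bar x\doteq\bar y$ becomes $\forall z'\,\neg D_{z'}(\bar x,\bar y)$. An atom $a'(\bar x)$ becomes
$$\mathsf X_{\bar x}{\rm Fst}(Z_{a'})\vee\bigvee_\tau(\mathsf X_{\bar x}{\rm Out}_\tau\wedge Z_{\tau,a'}).$$
4. The root satisfies ${\rm Out}_\tau$ for some $\tau\in\Theta$, or ${\rm Fst}(Z_a)$ for some initial $a$.
5. On every play with infinitely many choice points, the sets $Z_a$ satisfy the parity condition.

The children of a choice point in $t^\Gamma$ are the $\approx$-classes of its children in $t$. By Lemma 8(a), the translation of $\doteq$ is therefore correct. So the conditions can be met iff $t^\Gamma$ is accepted, that is, iff $t\models\varphi$.

Cal and conditions 1–5 are built from quantifier-free formulas with $\forall$, $\wedge$, $\vee$, $\mathsf X_{\bar y}$ and $\mathsf G_{\bar y}$. A universal quantifier over a fresh variable commutes with each of these, so all of them can be moved to the front. ∎

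### 5.2 Deciding definability

As in [LM13], we now let the label of a state determine its owner. Up to the naming and duplication of moves, a turn-based game tree is then just a $\Sigma$-labelled tree. SL translates into ordinary MSO on such trees, a strategy being a set containing one child of each node.

By [Wal02], every MSO sentence effectively has a nondeterministic parity automaton whose transitions depend only on the label and on the number of children in each state, counted up to a threshold. Satisfiability is decidable.

Fix such an automaton, with state set $A$. For a $\Gamma$-type $\tau$, let $B^\Gamma_\tau$ be the set of states accepting some $\Gamma$-settled tree of type $\tau$. This set is computable, since being settled with type $\tau$ is MSO-definable. A set of states is *$\Gamma$-compatible* if it is contained in some $B^\Gamma_\tau$. The main step is to handle all sets $\Gamma$ at once.

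**Lemma 13.** *One can compute $\Gamma_0$ such that every $\Gamma_0$-compatible set is $\Gamma$-compatible for every $\Gamma$.*

*Proof.* Let $P$ be the set of priorities. A *rule* has the form $a\to X$, with $a\in A$ and $\emptyset\ne X\subseteq A\times P$. A *table* is a set of rules closed under enlarging $X$.

The product $ss'$ of two tables is generated as follows. Take $a\to X$ in $s$ and, for each $(b,\pi)\in X$, a rule $b\to X_{b,\pi}$ in $s'$. Form the rule
$$a\to\{(b',\max(\pi,\pi'))\mid(b,\pi)\in X,\ (b',\pi')\in X_{b,\pi}\}.$$
This product is monotone for inclusion. It is associative, because using one continuation for all occurrences of a pair only shrinks the final set. Tables act on sets of states by
$$s\cdot B=\{a\mid s\text{ contains }a\to X\text{ for some }X\subseteq B\times P\}.$$

Let $f$ map an alphabet $\Lambda$ to tables. An *$f$-run* on a $\Lambda$-labelled tree assigns a pair $(a_v,\pi_v)$ to each node. At a node $v$ labelled $c$, the table $f(c)$ must contain $a_v\to\{(a_u,\pi_u)\mid u\text{ child of }v\}$. The priorities must satisfy the parity condition on each branch.

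For $c\in\Sigma$, let $f_0(c)$ be generated by the rules $a\to\{(b,\Omega(b))\mid b\in B\}$, where $B$ is the set of states used by a transition from $a$ on $c$. An accepting run gives an $f_0$-run. Conversely, an $f_0$-run gives an accepting run after deleting and duplicating subtrees, which preserves being settled with a given type.

Let $s^\omega$ be the idempotent power of $s$, and put
$$J=\bigcup_{i\ge0}s^\omega s^i,\qquad s^\sharp=s^\omega Js^\omega .$$
Since $sJ\supseteq J$, the sequence $s^nJ$ increases. It is constant from $s^\omega J$ on, by idempotence. Hence
$$s^\omega\cup s^\omega s\subseteq s^\sharp,\qquad s\,s^\sharp=s^\sharp=s^\sharp s^\omega.\tag{1}$$
Call a semigroup $S$ of tables *closed* if it is closed under $\sharp$. By (1), $sS$ and $Ss$ are then closed for every $s\in S$.

Let $W(s)$ be the set of states that have a run on some tree all of whose nodes carry the table $s$. It is the winning region of a finite parity game, and $W(s)=s\cdot W(s)$. Put
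$$\mathcal W(S)=\{s\cdot W(s')\mid s,s'\in S\}.$$
This family is closed under the action of $S$. Let $S_0$ be the least closed semigroup containing $f_0(\Sigma)$. The lemma follows from Claim A and from Claim B(ii) applied to $S_0$ and $f_0$.

**Claim A.** *Every member of $\mathcal W(S_0)$ is $\Gamma$-compatible for every $\Gamma$.*

Choose $k\ge1$ such that $\equiv_k$-equivalent infinite words have the same $\Gamma$-type. A *derivation* of $a\to X$ is a finite tree whose internal nodes carry letters and obey the local condition for $f_0$-runs. Its root is internal and has state $a$. For each leaf, its state and the maximal priority on its path below the root form a pair in $X$. The word of a path consists of the letters of its internal nodes.

For a $\equiv_k$-class $\sigma$, a derivation is *$\sigma$-uniform* if:

- all root-to-leaf words lie in $\sigma$; and
- at each internal node, all words from its children to leaves are $\equiv_k$-equivalent.

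Every $s\in S_0$ has a class $\sigma$ such that all its rules have $\sigma$-uniform derivations. For $f_0(c)$, use derivations of depth one. For products, graft derivations onto leaves. For $J$, each $s^\omega s^i$ equals $s^n$ for some $n\ge2^k$, and all these $n$ give the same class $\sigma^n$.

Now let $\sigma,\sigma'$ be the classes of $s,s'$. For a state in $s\cdot W(s')$, graft derivations for $s,s',s',\dots$ according to a winning strategy. This gives an $f_0$-run on a $\Gamma$-settled tree. Its type is that of the words in $\sigma\sigma'\sigma'\cdots$, which does not depend on the state. This proves Claim A.

**Claim B.** *Let $S$ be closed and $f\colon\Lambda\to S$, with $\Lambda$ finite. One can compute:*

*(i) a map $g\colon\Lambda^+\to S$ with FO-definable fibres such that $f(c)\subseteq g(c)$ and $f(c)g(w)\subseteq g(cw)$;*

*(ii) a set $\Gamma$ of formulas over $\Lambda$ such that, for each type $\tau$, one member of $\mathcal W(S)$ contains all states having an $f$-run on a settled tree of type $\tau$.*

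We first record a consequence of (i). Consider an $f$-run, a node $v$, and a set $F$ of proper descendants of $v$ that meets each play from $v$ exactly once. Words read down to $F$ exclude the label in $F$. Suppose that, at each node from $v$ down to but excluding $F$, one of the following holds:

- all children are in $F$;
- no child is in $F$, and all words from the children to $F$ have the same $g$-value.

Well-founded induction then shows that, for each word $w$ from $v$ to $F$,
$$g(w)\text{ contains }a_v\to\{(a_u,\ \text{maximal priority on }(v,u])\mid u\in F\}.\tag{2}$$

We prove Claim B by induction on $(|S|,|\Lambda|)$, ordered lexicographically.

*Case 1: $\Lambda=\{d\}$.* Let $s=f(d)$ and $s^\omega=s^N$. Put $g(d^n)=s^n$ for $n\le N$, and $g(d^n)=s^\sharp$ otherwise. Then (1) gives (i). For (ii), use $W(s)$.

*Case 2: $f(c)S=S=Sf(c)$ for all $c$.* Each $f(c)^\omega$ is then an identity $1$ of $S$, so $f(c)^\sharp\supseteq1\cup f(c)$. Let $e$ be the idempotent power of the product of all the $f(c)^\sharp$. Then $f(c)\subseteq e$ and $f(c)e\subseteq e$. Use the constant map $e$ for (i), and $W(e)$ for (ii).

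*Case 3: otherwise.* If $f(d)S\ne S$ for some $d$, put $S'=f(d)S$, $\Lambda_1=\{d\}$ and $\Lambda_2=\Lambda\setminus\{d\}$. If not, choose $d$ with $Sf(d)\neq S$, put $S'=Sf(d)$, and exchange $\Lambda_1$ and $\Lambda_2$. Induction gives $g_i,\Gamma_i$ for $\Lambda_i$, using Case 1 for $\{d\}$. It also gives $g',\Gamma'$ for the identity map on $S'$.

*Cut* a word wherever a letter of $\Lambda_2$ is followed by a letter of $\Lambda_1$. Each finite piece has the form $ww'$ with $w\in\Lambda_1^*$ and $w'\in\Lambda_2^*$. Put $g_0(ww')=g_1(w)g_2(w')$, omitting empty factors. A piece between two cuts has both parts non-empty, so its value lies in $S'$, by (1).

For a word $w$ with pieces $w_0,\dots,w_m$, put $g(w)=g_0(w_0)$ if $m=0$, and otherwise
$$g(w)=g_0(w_0)\cdot g'\bigl(g_0(w_1),\dots,g_0(w_{m-1})\bigr)\cdot g_0(w_m).$$
The middle factor is omitted when $m=1$. The fibres of $g$ are FO-definable, by relativising formulas to pieces and to cut positions. If prefixing $c$ creates no cut, then $f(c)g(w)\subseteq g(cw)$ follows from (i) for $g_1$ and $g_2$. If it creates a cut, it follows from $f(c)\subseteq g_0(c)$ and (i) for $g'$.

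For (ii), use Kamp's theorem to choose $\Gamma$ so that the type of an infinite word determines its first letter, whether it has finitely many cuts, and the following data.

- With finitely many cuts, write the word as $w\beta$, with $w$ shortest such that $\beta\in\Lambda_i^\omega$ for some $i$. The data are $i$, whether $w$ is empty, $g(w)$ if it is not, and the $\Gamma_i$-type of $\beta$.
- With infinitely many cuts, the data are the $g$-value of the first piece and the $\Gamma'$-type of the sequence of values of the later pieces.

Consider an $f$-run on a settled tree of type $\tau$. Siblings in this tree have equal types.

Suppose that $\tau$ indicates finitely many cuts. Let $F$ consist of the first nodes whose type has $w$ empty. Their subtrees are $\Lambda_i$-labelled and $\Gamma_i$-settled, with a common type determined by $\tau$. By induction, their states lie in one $B\in\mathcal W(S)$ determined by $\tau$. Either the root is in $F$, or (2) puts its state in $g(w)\cdot B$.

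Suppose that $\tau$ indicates infinitely many cuts. Call a node a *cut node* if its label is in $\Lambda_1$ and its parent's label is in $\Lambda_2$. At every node $v$, (2) applies to the first cut nodes strictly below $v$. Keep only the cut nodes. Label each with the value of the piece starting there, and give it the maximal priority since the preceding cut node. By (2), we obtain runs on $S'$-labelled trees. By the choice of $\Gamma$, these trees are $\Gamma'$-settled, with a common type determined by $\tau$. Their root states therefore lie in one $B\in\mathcal W(S')\subseteq\mathcal W(S)$. By (2) again, the original root state lies in $g(w_0)\cdot B$, where $w_0$ is the first piece of any play.

In both situations the resulting member of $\mathcal W(S)$ depends only on $\tau$. ∎

**Theorem 14.** *Given MSO sentences $\theta_+,\theta_-$ over turn-based game trees, it is decidable whether some SL sentence holds in all models of $\theta_+$ and in no model of $\theta_-$. If so, one can be computed. In particular, it is decidable whether an MSO or QCTL property of turn-based games is SL-definable.*

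*Proof.* Take one automaton with states $a_+,a_-$ for the two sentences, and $\Gamma_0$ from Lemma 13.

Let $K_{a,b,\pi,c}$ be the regular language of words ending in $c$ that label a unary path along which the automaton can go from state $a$ at the first node to state $b$ at the last, with maximal priority $\pi$. FO-separability of regular languages is decidable, and separators are computable [Hen88, PZ16]. So we can compute $k\ge2$ with the following property: if two of these languages contain $\equiv_k$-equivalent words, then they contain $\equiv_{k'}$-equivalent words for every $k'$.

An *annotation* of a $\Gamma_0$-core from a state $a_0$ chooses:

- for each node $v$, a tuple $(a,b,\pi,c)$ such that $K_{a,b,\pi,c}$ contains a word $\equiv_k$-equivalent to $w_v$;
- for each outcome $\tau$ at $v$, a non-empty multiset of states from $B^{\Gamma_0}_\tau$, with multiplicities bounded by the threshold.

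The first state at the root must be $a_0$. At each node, the first states of its children and the chosen multisets must form a transition from $b$ on $c$. The priorities $\pi$ must satisfy the parity condition on each branch. For a settled root of type $\tau$, we simply require $a_0\in B^{\Gamma_0}_\tau$.

Having an annotation from $a_+$ is core-definable, so Theorem 9 expresses it by an SL sentence $\varphi_+$. An accepting run induces an annotation, so $\theta_+$ implies $\varphi_+$. We test whether $\varphi_+\wedge\theta_-$ is satisfiable. If it is not, $\varphi_+$ is a separator.

If it is, some core has annotations from both $a_+$ and $a_-$. We show that no SL sentence $\varphi$ separates. Choose $\Gamma\ni\varphi^\circ$, and let $k'$ bound the quantifier ranks of the languages in $\hat\varphi$. At each node $v$, the languages of the two annotations contain words $w_v^+\equiv_{k'}w_v^-$, by the choice of $k$. For each $\Gamma_0$-type $\tau$, Lemma 13 gives a $\Gamma$-type $\tau'$ with $B^{\Gamma_0}_\tau\subseteq B^\Gamma_{\tau'}$.

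Build a tree $t_\pm$ from each annotation. Replace $v$ with a path spelling $w_v^\pm$. Replace each state in the multiset of an outcome $\tau$ with a $\Gamma$-settled tree of type $\tau'$ accepted from that state. Then $t_\pm\models\theta_\pm$.

Give each owner infinitely many moves for each child and each outcome of the core, in the same way in both trees. Then $t_+$ and $t_-$ are expansions of trees that differ only in $\equiv_{k'}$-equivalent words. By Lemma 5 and the remark following it, they agree on $\varphi$. ∎

## 6 Unbounded action alphabet

Lemma 11 fails for general concurrent games, where one transition table can encode an arbitrary graph. We now measure the consequences. Games are finite and given by explicit tables, and the sentence is fixed.

**Theorem 15.** *(a) For every SL sentence, model checking is in the polynomial hierarchy. For a prenex sentence starting with $\exists$ and having $k\ge1$ alternations, it is in $\Sigma^p_k$.*

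*(b) For every $k\ge1$, there is such a prenex sentence, with two agents and $k+1$ propositions, for which model checking is $\Sigma_k^p$-complete.*

*(c) For every $k\ge1$, model checking is $\Sigma^p_k$-hard for some fixed ATL$_{sc}$ formula.*

*Proof.* (a) A prenex sentence as in the statement is obtained from a quantifier-free formula by existential quantifications and $k$ negations. By Lemma 6, it has an automaton whose list problem is in $\Sigma_k^p$. For an arbitrary sentence, this holds for some $k\geq 1$.

Acceptance is a parity game whose positions for Eve are the pairs in $Q\times A$. Guess a positional strategy on a set of pairs that contains an initial pair and is closed under the strategy. It consists of polynomially many markings. Check each marking by the list problem with singleton lists. Then check in polynomial time that no cycle has odd maximal priority.

(b) Consider quantified Boolean formulas $Q_1X_1\cdots Q_kX_k\,\Phi$ with alternating blocks, $Q_k=\exists$, and $\Phi$ in 3CNF. Their truth is $\Sigma_k^p$-complete for odd $k$ and $\Pi_k^p$-complete for even $k$ [Sto76].

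Add a variable $f$ to $X_1$, and replace each clause $l_1\vee l_2\vee l_3$ with the constraint that $l_1,l_2,l_3,f$ are not all equal. When $f$ is false, this is the original clause. Complementing all variables preserves the constraints, so the truth of the quantified formula is unchanged.

Next, for each variable $x$, add a variable $x'$ to $X_k$, require $x\ne x'$, and replace $\neg x$ with $x'$. Allowing repetitions, each constraint now says that four variables are not all equal.

Build the following game. In the initial state, agent 1 chooses a constraint and agent 2 simultaneously chooses one of its four positions. The game moves to the state of the variable in that position, labelled $p_j$ if the variable is in $X_j$. There, agent 2 chooses between a sink labelled $p$ and an unlabelled sink. Surplus moves duplicate existing ones. Put
$${\rm val}_i=\mathsf X_{(y,z_i)}\bigvee_{j\le k}\bigl(p_j\wedge\mathsf X_{(y,x_j)}p\bigr),$$
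$$\varphi_k=Q_1x_1\cdots Q_kx_k\ \exists z_1z_2z_3z_4\ \forall y\ \Bigl(\bigvee_i{\rm val}_i\wedge\bigvee_i\neg{\rm val}_i\Bigr).$$

Each variable state has a single history, so $x_j$ determines a valuation of $X_j$, and every valuation arises. The part starting at $\exists z_1$ holds iff all constraints hold, since it is best to let the $z_i$ choose four distinct positions. Thus $\varphi_k$ holds iff the quantified Boolean formula is true. It has $k$ alternations. Take $\varphi_k$ for odd $k$, and its negation for even $k$.

(c) Let a separate agent $c_j$ choose the sink at the states of $X_j$. Write $\langle\cdot\rangle$ for the strategy quantifier of ATL$_{sc}$ and $[\cdot]$ for its dual. Replace each $Q_jx_j$ with $\langle c_j\rangle$ or $[c_j]$, and the rest of $\varphi_k$ with
$$[1]\bigl(\langle2\rangle\mathsf X\langle\emptyset\rangle\mathsf Xp\ \wedge\ \langle2\rangle\mathsf X\langle\emptyset\rangle\mathsf X\neg p\bigr).$$
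This says that every constraint contains a true variable and a false one. Negate for even $k$ as before. ∎

Thus one fixed $\exists^*\forall$ sentence already has an NP-complete model-checking problem. The polynomial bound stated in [MMPV14] remains valid for turn-based games and for a fixed set of moves, by the translations of [LM13] and the polynomial program complexity of QCTL [LM14].

**Proposition 16.** *On finite concurrent games with two agents and two propositions, prenex sentences with $k+1$ alternations are strictly more expressive than those with $k$ alternations, for every $k$.*

*Proof.* Given a finite directed graph, take its vertices as moves. From the initial state, the pair $(m,m')$ leads to one of four sinks. Proposition $e$ records whether $(m,m')$ is an edge, and proposition $d$ records whether $m=m'$.

The FO atoms $E(x,y)$ and $x=y$ correspond to $\mathsf X_{(x,y)}e$ and $\mathsf X_{(x,y)}d$. Conversely, the truth of a formula at a sink depends only on its label. So every quantifier-free SL formula is equivalent at the root to a Boolean combination of these atoms. On these games, SL and FO therefore coincide for each quantifier prefix. The FO alternation hierarchy is strict over finite directed graphs [CH82]. ∎

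## 7 Conclusion

Strategy Logic is monadic second-order where the agents have a choice that matters, and first-order elsewhere. On turn-based games, this gives a normal form with one alternation and an algorithm for definability. With unboundedly many simultaneous moves, each alternation adds expressive power and one level of the polynomial hierarchy.

We have not determined the exact expressive power of ATL$_{sc}$, or the complexity of the problem in Theorem 14.
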